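\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\tr}{\mathtt{tr}}
\newcommand{\PrE}{\mathtt{Pr}_{(E)}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hz}{\mathfrak H_0}

\title{A note on optimal effect characterizations of qudit states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sergioli and Ledda characterized the states of a qutrit by the probabilities of one effect after eight gates, and asked for a generalization to arbitrary Hilbert spaces.

\noindent
We show that in every finite dimension $d$ one effect and $d^2-1$ gates, the least possible number, provide \emph{orthogonal} coordinates for the states. As $d$ grows, the statistical error is asymptotically the least attainable by unbiased estimation from yes-no measurements. When $d$ is even or $d=3$, the effect can be chosen to reproduce the truth values of $d$-valued quantum computational logic, on registers of any length. For the remaining $d$, this costs one more gate in the case of a single qudit.
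\end{abstract}

\section{Introduction}
A list of probabilities may determine a quantum state and still be a poor description of it. The list may be redundant, it may assign almost the same values to distant states, or its entries may be hard to estimate. These defects are most difficult to avoid when a single yes-no detector is available, and only the gate placed in front of it can be changed.

This is the situation in quantum computational logic, where the detector evaluates the truth of a piece of information. Sergioli and Ledda \cite[Proposition 1]{SL} proved that the probabilities of the effect $\mathrm{diag}(0,\frac12,1)$ after eight specified gates determine a density operator on $\C^3$. They left open the extension to other Hilbert spaces. That some $d^2-1$ gates suffice in $\C^d$ follows from linear algebra (Section \ref{sec:red}). Our question is whether all three defects can be removed at once. This calls for an orthogonal basis of the traceless Hermitian matrices whose elements share \emph{one spectrum} and are close to unitary.

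For qubits the Pauli operators are such a basis. In dimension $2^n$, Bodmann and Haas \cite{BH} obtain optimal families of half-dimensional projectors from mutually unbiased bases. Ivanova-Rohling, Burkard and Rohling \cite{IR,IBR} study the problem for projectors numerically, and find an approximate solution in dimension six. The generalized Gell-Mann matrices and the Heisenberg--Weyl observables \cite{AEHK} are orthogonal in every dimension, but their spectra differ in general, so they do not come from one detector. For large prime $d$ the latter give only half of the optimal efficiency, in the sense of Definition \ref{def:eta}. In odd dimension, the displaced parity operators \cite{W} yield an evenly spread family of projectors \cite{A}. That family has $d^2$ members, and its projectors cannot reproduce the truth values.

We construct an orthogonal basis with one spectrum, and with efficiency tending to $1$, in \emph{every} dimension (Theorem \ref{th:1}). To our knowledge, no such construction was available. We then make the effect agree with the truth values (Theorem \ref{th:2}). Already for the qutrit and the effect of \cite{SL}, the worst-case squared sensitivity improves by a factor larger than $11$ and becomes optimal.

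Section \ref{sec:2} fixes the terminology, and Section \ref{sec:3} makes the three defects precise. In Section \ref{sec:4} we build the gates. Section \ref{sec:5} contains the characterization theorems, and the last section lists what remains open.

\section{Basic Notions}\label{sec:2}
Let $\Hz(N)$ be the real space of traceless Hermitian operators on $\C^N$. It has dimension $N^2-1$, inner product $\langle A,B\rangle=\tr(AB)$ and norm $\|\cdot\|_2$. The operator norm is $\|\cdot\|$. We write $A^\circ=A-\tr(A)I/N$, and $A\sim B$ for unitary equivalence. The computational basis of $\C^d$ is labelled by the truth values $0,\frac1{d-1},\dots,1$, and a \emph{gate} is a unitary operator.

\begin{definition}[Truth effect]
An \emph{effect} is an operator $E$ with $0\le E\le I$. Its probability in the state $\rho$ is $\PrE(\rho)=\tr(E\rho)$. An effect on $\otimes^n\C^d$ is a \emph{truth effect} if its probability in each basis register $\ket{x_1,\dots,x_n}$ is $x_n$.
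\end{definition}

For $n=1$ this is the consistency requirement of \cite{SL}. If $E$ is a truth effect on $\C^d$, then $I\otimes E$ is one on $\otimes^n\C^d$. The vectors $\ket0$ and $\ket1$ are necessarily eigenvectors of $E$, so $\mathrm{diag}(0,\frac12,1)$ is the only truth effect on $\C^3$. For $d\ge4$ there are also non-diagonal ones.

Given an effect $E$ on $\C^N$ and gates $U_1,\dots,U_q$, put $\tau=\tr(E)/N$, $F_k=U_k^\dagger E^\circ U_k$ and
\[
p_k(\rho)=\PrE(U_k\rho U_k^\dagger)=\tau+\langle F_k,\rho^\circ\rangle .
\]

\begin{definition}[Quorum]
The gates form a \emph{quorum} for $E$ if the numbers $p_k(\rho)$ determine $\rho$. A family $(F_k)$ in $\Hz(N)$ is \emph{tight}, with constant $\gamma>0$, if
\begin{equation}\label{eq:tight}
\sum_k\langle F_k,A\rangle^2=\gamma\|A\|_2^2\qquad\text{for all }A\in\Hz(N).
\end{equation}
A quorum is \emph{tight} if its operators $F_k$ are, and \emph{orthogonal} if they form an orthogonal basis of $\Hz(N)$.
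\end{definition}

An orthogonal quorum is tight, since the $F_k$ have equal norms. Conversely, a tight family with $N^2-1$ members is an orthogonal basis, because its coordinate matrix is square and proportional to an isometry.

\begin{definition}[Efficiency]\label{def:eta}
The \emph{efficiency} of an effect $E$ on $\C^N$ is $\eta(E)=\frac4N\|E^\circ\|_2^2$.
\end{definition}

From $E^2\le E$ we get
\begin{equation}\label{eq:var}
\|E^\circ\|_2^2\le N\tau(1-\tau).
\end{equation}
Hence $\eta(E)\le1$, with equality exactly for projectors of rank $N/2$. Moreover $\eta(I\otimes E)=\eta(E)$.

\section{Redundancy, distortion and noise}\label{sec:3}

\subsection{Redundancy}\label{sec:red}
The density operators have interior points in $I/N+\Hz(N)$. So the gates form a quorum exactly when the $F_k$ span $\Hz(N)$, and this requires $q\ge N^2-1$. Unitary conjugation acts irreducibly on $\Hz(N)$. Every non-scalar effect therefore has a quorum of exactly this size, although the argument says nothing about its quality.

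\subsection{Distortion}\label{sec:dist}
Summing over an orthonormal basis of $\Hz(N)$ shows that, for any $q$ gates,
\begin{equation}\label{eq:gamma}
\inf_{\rho\neq\sigma}\frac{\sum_k(p_k(\rho)-p_k(\sigma))^2}{\|\rho-\sigma\|_2^2}\ \le\ \gamma:=\frac{qN\eta(E)}{4(N^2-1)} .
\end{equation}
For non-scalar $E$, equality holds exactly for tight quorums. These have condition number one, the criterion adopted in \cite{M}; see also \cite{Sc}. For a tight quorum, \eqref{eq:tight} gives
\begin{equation}\label{eq:rec}
\rho=\frac IN+\frac1\gamma\sum_k\big(p_k(\rho)-\tau\big)F_k .
\end{equation}
It also expresses the linear entropy $SL(\rho)=\frac N{N-1}(1-\tr\rho^2)$ as
\begin{equation}\label{eq:SL}
SL(\rho)=1-\frac{N}{(N-1)\gamma}\sum_k\big(p_k(\rho)-\tau\big)^2 .
\end{equation}

The quorum of \cite{SL} is far from tight. Write $\rho=\frac13(I+\sqrt3\sum_i r_i\lambda_i)$, with $\lambda_i$ the Gell-Mann matrices, and take
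\[
r=\varepsilon\,\big(-\sqrt3,\,-\sqrt3,\,0,\,0,\,0,\,-\tfrac{\sqrt3}2,\,-\tfrac{\sqrt3}2,\,1\big)
\]
with $\varepsilon$ small. By the equations of \cite[Proposition 1]{SL}, the first probability is $\frac12-\frac\varepsilon2$ and the other seven are $\frac12$. Since $\|\rho^\circ\|_2^2=\frac{17}3\varepsilon^2$, the infimum in \eqref{eq:gamma} is at most $\frac3{68}$. A tight quorum of eight gates would give $\frac12=\frac{34}{68}$.

\subsection{Noise}
The efficiency measures the statistical cost of a tight quorum. The lower bound below is the usual Fisher information argument, as in \cite{GM}.

\begin{lemma}\label{lem:noise}
Let $\nu$ copies of a state $\rho$ on $\C^N$ be measured one at a time.
\begin{enumerate}
\item Suppose that each measurement is a yes-no measurement, possibly chosen according to earlier outcomes. Then every unbiased estimator $\hat\rho$ satisfies $\mathbb E\|\hat\rho-\rho\|_2^2\ge\frac{(N^2-1)^2}{N\nu}$ at $\rho=I/N$.
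\item Use each gate of a tight quorum for $E$ on $\nu/q$ copies, and insert the observed frequencies in \eqref{eq:rec}. The resulting estimator is unbiased, and $\mathbb E\|\hat\rho-\rho\|_2^2\le\frac{(N^2-1)^2}{\eta(E)N\nu}$ for every $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take orthonormal coordinates on $\Hz(N)$. At $I/N$, the Fisher matrix of an effect $E\neq0,I$ has trace $\|E^\circ\|_2^2/(\tau(1-\tau))$, which is at most $N$ by \eqref{eq:var}. The effects $0$ and $I$ contribute nothing. By the chain rule, the Fisher matrix $\mathcal F$ of the whole record has trace at most $N\nu$. The Cram\'er--Rao inequality bounds the error from below by $\tr\,\mathcal F^{-1}\ge(N^2-1)^2/\tr\,\mathcal F$.

(2) The frequencies are independent and unbiased, with variances at most $q/(4\nu)$. The error is thus at most $\gamma^{-2}\,q\cdot\frac q{4\nu}\cdot\frac{N\eta(E)}4$. Substitute the value of $\gamma$ from \eqref{eq:gamma}.
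\end{proof}

The diagonal truth effect on $\C^d$ has efficiency $\frac{d+1}{3(d-1)}$, which tends to $\frac13$. This is our reason for allowing non-diagonal truth effects.

\section{Extending the quantum gates}\label{sec:4}
Any operator equivalent to $E^\circ$ has the form $U^\dagger E^\circ U$. It is therefore enough to construct tight families of mutually equivalent operators. We relabel the computational basis whenever convenient, and identify a real function on the labels with a diagonal operator.

\subsection{The phase gates}
Fix distinct pairs of labels $\{u_j,v_j\}$ and complex numbers $z_j$ of modulus one, for $1\le j\le r$. Let $H$ and $R$ be Hermitian operators. Either let $L=2r+2$, or let $L=2r+1$ and $R=0$. With $\zeta=e^{2\pi i/L}$, define
\begin{equation}\label{eq:X}
X_b=H+(-1)^bR+\sum_{j=1}^r\big(z_j\zeta^{bj}\ket{u_j}\bra{v_j}+\bar z_j\zeta^{-bj}\ket{v_j}\bra{u_j}\big),\qquad 0\le b<L .
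\end{equation}

\begin{lemma}\label{lem:phase}
For every Hermitian $A$,
\[
\frac1L\sum_b\langle X_b,A\rangle^2=\langle H,A\rangle^2+\langle R,A\rangle^2+2\sum_{j=1}^r|A_{u_jv_j}|^2 .
\]
\end{lemma}
\begin{proof}
Regard $b\mapsto\langle X_b,A\rangle$ as a function on $\Z_L$. Its Fourier coefficient at $0$ is $\langle H,A\rangle$. At $\pm j$ the coefficients have modulus $|A_{u_jv_j}|$. When $L$ is even, the coefficient at $r+1$ is $\langle R,A\rangle$. These frequencies are distinct, so Parseval's identity gives the claim.
\end{proof}

\noindent{\bf Qutrit case:} Let $\zeta=e^{2\pi i/7}$ and $G=\mathrm{diag}(1,\zeta,\zeta^3)$. The exponents form Singer's difference set $\{0,1,3\}$ modulo $7$. Choose $z$ with $|z|=1$ and $\mathrm{Re}\,z=\frac1{6\sqrt6}$, and put
\[
W=\begin{pmatrix}\frac1{\sqrt6}&1&\bar z\\ 1&-\frac2{\sqrt6}&1\\ z&1&\frac1{\sqrt6}\end{pmatrix}.
\]

\begin{lemma}\label{lem:qutrit}
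Let $E=\mathrm{diag}(0,\frac12,1)$. There is a gate $V$ with $V^\dagger E^\circ V=W/\sqrt{14}$. The gates $I,V,VG^{-1},\dots,VG^{-6}$ form an orthogonal quorum for $E$, with $\gamma=\frac12$.
\end{lemma}
\begin{proof}
We have $\tr W=0$, $\tr W^2=7$ and $\det W=2\,\mathrm{Re}\,z-\frac2{6\sqrt6}=0$. So $W/\sqrt{14}$ has eigenvalues $0,\pm\frac12$, as $E^\circ$ does. The operators $G^bWG^{-b}$ have the form \eqref{eq:X} with $r=3$, $L=7$ and $H=\mathrm{diag}(1,-2,1)/\sqrt6$. The operators $H$ and $\sqrt2E^\circ$ are an orthonormal basis of the traceless diagonal operators. For $A\in\Hz(3)$, Lemma \ref{lem:phase} then gives
\[
\langle E^\circ,A\rangle^2+\frac1{14}\sum_{b=0}^6\langle G^bWG^{-b},A\rangle^2=\frac12\|A\|_2^2 .\qedhere
\]
\end{proof}

\subsection{The choice of the signs}
In higher dimension the diagonal part of \eqref{eq:X} will come from a sequence with flat spectrum. Let $d\ge3$ and $m=\lfloor d/2\rfloor$. Let $M=2K+1$ be the odd number among $d-1$ and $d$. For signs $\epsilon_1,\dots,\epsilon_K\in\{\pm1\}$, define
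\[
y(x)=\sum_{k=1}^K\epsilon_kS_{xk},\qquad S_{xk}=\frac2{\sqrt M}\sin\frac{2\pi kx}M,\qquad x\in\Z_M .
\]
The function $y$ is odd, and its Fourier transform has modulus $\sqrt M$ at every non-zero frequency. Consequently
\begin{equation}\label{eq:auto}
\sum_{x\in\Z_M}y(x)y(x+s)=M\delta_{s,0}-1 .
\end{equation}
The matrix $(S_{xk})_{1\le x,k\le K}$ is orthogonal, so $\sum_{x=1}^Ky(x)^2=K$.

From now on, fix signs that \emph{minimize} $Y=\max_x|y(x)|$. Let $f_1\ge\dots\ge f_m$ be the numbers $y(1)^2,\dots,y(K)^2$, together with one extra entry $1$ when $d$ is even. Then $f_1=Y^2$ and $\sum_if_i=m$. Put $\mu_i=\sqrt{1+f_i/d}$.

We use a theorem of Balister \cite[Theorem 1]{Ba}: the first $K\ge1$ Rudin--Shapiro signs $a_0,\dots,a_{K-1}$ satisfy $|\sum_ka_kw^k|\le\sqrt{6K-2}-1$ whenever $|w|=1$.

\begin{lemma}\label{lem:signs}
We have $f_1\le\min\{K,12\}$, and
\begin{equation}\label{eq:maj}
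\sum_{i=1}^k\Big(1-\frac{\mu_i}{\mu_1}\Big)\le\frac{k(k-1)}{d-1}\qquad(1\le k\le m).
\end{equation}
\end{lemma}
\begin{proof}
Clearly $f_1\le K$. Put $t=M^{-1/2}$. Comparing our signs with the Rudin--Shapiro signs gives
\begin{equation}\label{eq:RS}
Y\le Z-2t,\qquad\text{where }Z=2t\sqrt{3M-5}\ \text{ and }\ Z^2=12-20t^2 .
\end{equation}
In particular $f_1\le12$.

For uniformly random signs, $\mathbb E\,e^{\pm Yy(x)}\le e^{Y^2/2}$, because the rows of $(S_{xk})$ are unit vectors. Every choice of signs has $\sum_{x=1}^K(e^{Yy(x)}+e^{-Yy(x)})\ge e^{Y^2}$, by the minimality of $Y$. Hence $e^{Y^2}\le2Ke^{Y^2/2}$, that is,
\begin{equation}\label{eq:log}
f_1\le2\ln(M-1).
\end{equation}

Since $\mu_i\ge1$,
\[
1-\frac{\mu_i}{\mu_1}=\frac{\mu_1^2-\mu_i^2}{\mu_1^2+\mu_1\mu_i}\le\frac{f_1-f_i}{2d+f_1}.
\]
It therefore suffices to prove, for $2\le k\le m$, that
\begin{equation}\label{eq:goal}
\sum_{i=2}^k(f_1-f_i)\le\kappa\,k(k-1),\qquad\text{where }\kappa=\frac{2d+f_1}{d-1}\ge2+\frac{f_1+2}M .
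\end{equation}
If $f_1\le4$, the left side is at most $4(k-1)$ and we are done. So assume $f_1>4$. Then $K\ge5$, $M\ge11$ and $Y>2>4t$.

We first show that the two largest values are close. Let $|y(x_1)|=Y$ with $1\le x_1\le K$. Some term $\epsilon_lS_{x_1l}$ has the same sign as $y(x_1)$. Reversing $\epsilon_l$ strictly decreases $|y(x_1)|$, and changes each $y(x)$ by at most $4t$. By minimality, another point of $\{1,\dots,K\}$ must then reach modulus at least $Y$. So $f_2\ge(Y-4t)^2$, which means
\begin{equation}\label{eq:gap}
f_1-f_2\le8tY-16t^2 .
\end{equation}

\emph{The case $k=2$.} By concavity, $2\ln(M-1)\le2\ln8+\frac{M-9}4\le\frac M4+2\le(\frac1{2t}+2t)^2$. Thus \eqref{eq:log} gives $Y\le\frac1{2t}+2t$, and \eqref{eq:gap} gives $f_1-f_2\le4\le2\kappa$.

\emph{The case $k=3$.} The left side of \eqref{eq:goal} is $f_1+(f_1-f_2)-f_3$. If $f_1\le8$, it is at most $12\le6\kappa$. If $f_1>8$, then \eqref{eq:log} forces $M\ge57$, and so $m\ge28$. By \eqref{eq:gap} and \eqref{eq:RS},
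\[
f_1+(f_1-f_2)\le Y^2+8tY-16t^2\le Z^2+4tZ-28t^2\le12+8\sqrt3\,t-48t^2\le13 .
\]
Moreover
\[
f_3\ge\frac{m-f_1-f_2}{m-2}\ge1-\frac{24}m\ge1-\frac{48}{M-1}\ge1-\frac{49}M .
\]
The left side of \eqref{eq:goal} is therefore at most $12+49/M$, whereas $6\kappa\ge12+60/M$.

\emph{The case $k\ge4$.} Passing from $k-1$ to $k$ adds at most $12$ to the left side of \eqref{eq:goal}. It adds $2\kappa(k-1)\ge12$ to the right side.
\end{proof}

\subsection{The reflections}
We now use the classical one-factorization of the complete graph by reflections \cite{Wa}. In odd dimension, the operators below are displaced parity operators \cite{W} with a modified diagonal. In even dimension, the extra label is handled as in Paley's construction of skew Hadamard matrices \cite{P}.

\begin{lemma}\label{lem:refl}
Let $d\ge3$.
\begin{enumerate}
\item If $d$ is even, $\Hz(d)$ has an orthogonal basis whose elements all have the eigenvalues $\pm\mu_1,\dots,\pm\mu_m$.
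\item If $d$ is odd, $\Hz(d)$ contains a tight family of $d^2$ operators which all have the eigenvalues $0,\pm\mu_1,\dots,\pm\mu_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Even case:} Take the labels $\Z_M\cup\{\infty\}$. For $c\in\Z_M$, define
\[
h_c(x)=\frac{y(x-c)+\delta_{x,c}}{\sqrt d}\quad(x\in\Z_M),\qquad h_c(\infty)=-\frac1{\sqrt d}.
\]
These functions have sum zero. By \eqref{eq:auto} and the oddness of $y$,
\[
d\,\langle h_c,h_{c+s}\rangle=(M\delta_{s,0}-1)+y(s)+y(-s)+\delta_{s,0}+1=d\,\delta_{s,0}.
\]
There are $d-1$ of them, so they are an orthonormal basis of the traceless diagonal operators.

Let $X_{c,b}$ be given by \eqref{eq:X} with $H=h_c$, $R=0$, $z_j=1$, $L=d+1$, and the $m$ disjoint pairs
\[
\{c+1,c-1\},\ \dots,\ \{c+K,c-K\},\ \{c,\infty\}.
\]
Since $M$ is odd, each pair of labels occurs for exactly one $c$. Summing Lemma \ref{lem:phase} over $c$ gives $\sum_{c,b}\langle X_{c,b},A\rangle^2=(d+1)\|A\|_2^2$ for all $A\in\Hz(d)$. This tight family has $(d-1)(d+1)$ members, so it is an orthogonal basis.

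The function $h_c$ takes opposite values on the two labels of each pair. Hence $X_{c,b}$ is a direct sum of blocks
\[
\begin{pmatrix}a&w\\ \bar w&-a\end{pmatrix},\qquad |w|=1,
\]
where $a^2$ runs through $f_1/d,\dots,f_m/d$. Such a block has eigenvalues $\pm\sqrt{1+a^2}$.

{\bf Odd case:} Take the labels $\Z_d$, and put $h_c(x)=y(x-c)/\sqrt d$. Let $B$ be the matrix with rows $h_c$. By \eqref{eq:auto}, $BB^T$ is the projector onto the functions of sum zero. Since $B$ is circulant, $B^TB=BB^T$. Thus $\sum_c\langle h_c,A\rangle^2=\sum_xA_{xx}^2$ for traceless $A$.

Apply \eqref{eq:X} with $H=h_c$, $R=0$, $z_j=1$, $L=d$, and the pairs $\{c+j,c-j\}$ for $1\le j\le m$. Again each pair of labels occurs once, so Lemma \ref{lem:phase} shows that the $d^2$ operators are tight. They have the same blocks as before, together with a zero entry at the label $c$.
\end{proof}

In both cases $X_{c,b}=T^cG^bX_{0,0}G^{-b}T^{-c}$. Here $T$ is the cyclic shift of $\Z_M$, and $G$ is the diagonal gate with entry $\zeta^j$ at $u_j$ and $1$ elsewhere. The corresponding quorum thus consists of one fixed gate composed with powers of a permutation gate and a phase gate.

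\subsection{The paths}
In odd dimension, the extra operator can be removed if we do not insist on a symmetric spectrum. We set aside one family of disjoint pairs and share it among all the operators. The path below is a variant of Walecki's zigzag \cite{Wa}.

\begin{lemma}\label{lem:path}
For odd $d\ge3$, the space $\Hz(d)$ has an orthogonal basis of mutually equivalent operators $X$ with
\[
\|X\|_2^2=d+1,\qquad \|X\|\le1+\frac1{\sqrt{d-1}}+\frac1d .
\]
\end{lemma}
\begin{proof}
Write $d=2m+1$ and take the labels $\Z_{2m}\cup\{\infty\}$. Define
\[
a_0=0,\qquad a_j'=a_j+m,\qquad a_j=a'_{j-1}+(-1)^{j+1}j .
\]
Modulo $m$, the labels $a_0,\dots,a_{m-1}$ are $0,1,-1,2,-2,\dots$, which are distinct. Hence
\[
\infty,\ a_0,\ a_0',\ a_1,\ a_1',\ \dots,\ a_{m-1},\ a'_{m-1}
\]
is a path through all the labels. Its edges $\{a_j,a_j'\}$ are the $m$ \emph{diameters} $\{x,x+m\}$. Call its other $m$ edges \emph{strong}. One strong edge contains $\infty$, and the others have differences $\pm1,\dots,\pm(m-1)$. So the translates of the strong edges by $c\in\Z_{2m}$ cover every pair other than a diameter exactly once.

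Put $\alpha=-1/(1+\sqrt d)$ and $\beta=\alpha/\sqrt d$, so that $1+\alpha+d\beta=0$. Let
\[
H_c=\ket{a'_{m-1}+c}\bra{a'_{m-1}+c}+\alpha\ket\infty\bra\infty+\beta I .
\]
Then $\tr H_c=0$ and $\langle H_c,H_{c'}\rangle=\delta_{c,c'}+\alpha^2-d\beta^2=\delta_{c,c'}$. The $H_c$ are thus an orthonormal basis of the traceless diagonal operators.

Next let $w_c(x)=e^{2\pi icx/m}$ for $0\le c<m$, and $w_c(x)=ie^{2\pi icx/m}$ for $m\le c<2m$. The operators
\[
R_c=\frac1{\sqrt{2m}}\sum_{x=0}^{m-1}\Big(w_c(x)\ket x\bra{x+m}+\overline{w_c(x)}\ket{x+m}\bra x\Big)
\]
are an orthonormal basis of the Hermitian operators supported on the diameters.

Define $X_{c,b}$ by \eqref{eq:X}, with $H=H_c$, $R=R_c$, $z_j=1$, $L=d+1$, and the strong edges translated by $c$. By Lemma \ref{lem:phase}, these $d^2-1$ operators are tight with constant $d+1$. So they form an orthogonal basis, with squared norms $d+1$.

In the order of the translated path, each $X_{c,b}$ is tridiagonal. Its diagonal does not depend on $(c,b)$, and its off-diagonal entries have moduli $1,\frac1{\sqrt{2m}},1,\frac1{\sqrt{2m}},\dots$. A diagonal unitary makes these entries positive. All the $X_{c,b}$ are therefore equivalent.

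Finally, the strong edges together with the projector in $H_c$ form a unitary operator. The operator $\pm R_c+\alpha\ket\infty\bra\infty$ has norm $1/\sqrt{d-1}$, and $|\beta|\le1/d$. The bound on $\|X\|$ follows.
\end{proof}

\subsection{The registers}
\begin{lemma}\label{lem:reg}
Let $X\in\Hz(d)$ satisfy $X\sim-X$. Suppose that $\Hz(d)$ contains a tight family of $q$ operators equivalent to $X$. Then $\Hz(d^n)$ contains a tight family of $q\,\frac{d^{2n}-1}{d^2-1}$ operators equivalent to $I\otimes X$.
\end{lemma}
\begin{proof}
In every dimension $l$, the Hermitian operators have an orthogonal basis of $l^2$ Hermitian unitaries. For odd $l$, take the displaced parity operators $\sum_{x\in\Z_l}e^{2\pi ibx/l}\ket{c+x}\bra{c-x}$. For even $l$, take tensor products of these with the identity and the Pauli matrices.

Let $X_1,\dots,X_q$ be the given family, with constant $\gamma$. The space $\Hz(d^n)$ is the orthogonal sum of $n$ subspaces. The $j$-th is spanned by the products that are traceless on the $j$-th qudit and equal to the identity on all later qudits. In this subspace consider the $q\,d^{2(j-1)}$ operators
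\[
\Pi\otimes X_k\otimes I,
\]
where $\Pi$ runs through a basis of Hermitian unitaries on the first $j-1$ qudits. They are tight there, with constant $d^{j-1}\gamma\,d^{n-j}$, which does not depend on $j$. The union over $j$ is therefore tight in $\Hz(d^n)$. Since $\Pi$ has eigenvalues $\pm1$ and $X\sim-X$, every member is equivalent to $I\otimes X$.
\end{proof}

\section{Effect characterization of density operators on $\otimes^n\C^d$}\label{sec:5}
We first consider an arbitrary finite-dimensional Hilbert space.

\begin{theorem}\label{th:1}
For every $d\ge2$ there are an effect $E$ on $\C^d$, with $\tr E=d/2$, and $d^2-1$ gates forming an orthogonal quorum for $E$, such that
\[
\eta(E)\ge1-\frac{12}d\quad(d\text{ even}),\qquad\eta(E)\ge1-\frac3{\sqrt{d-1}}\quad(d\text{ odd}).
\]
In particular, every density operator on $\C^d$ is characterized by
\[
\rho=\frac Id+\frac4{d\,\eta(E)}\sum_{k=1}^{d^2-1}\Big(\PrE(U_k\rho U_k^\dagger)-\frac12\Big)\,U_k^\dagger\Big(E-\frac I2\Big)U_k .
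\]
\end{theorem}
\begin{proof}
For $d=2$, take $E=\ket1\bra1$ and the gates that carry $E^\circ$ to the three Pauli matrices divided by $2$. Otherwise, let $X$ be an element of the basis of Lemma \ref{lem:refl}(1) or Lemma \ref{lem:path}, and put $E=\frac12(I+X/\|X\|)$. All the elements of the basis are equivalent to $X$, so they yield an orthogonal quorum. In both cases $\|X\|_2^2=d+1$, and hence
\[
\eta(E)=\frac{1+1/d}{\|X\|^2}.
\]
For even $d$, Lemma \ref{lem:signs} gives $\|X\|^2=1+f_1/d\le1+12/d$, so $\eta(E)\ge1-12/d$. For odd $d$, put $s=1/\sqrt{d-1}$. Then $\|X\|\le(1+1/d)(1+s)$, so $\eta(E)\ge1-1/d-2s\ge1-3s$. The last formula is \eqref{eq:rec}.
\end{proof}

With Lemma \ref{lem:noise}, this identifies the best asymptotic accuracy of yes-no measurements and shows that one detector reaches it.

\begin{corollary}
Let $\nu$ be a multiple of $d^2-1$. Among all unbiased estimators based on $\nu$ single-copy yes-no measurements on $\C^d$, adaptive or not, the least worst-case value of $\mathbb E\|\hat\rho-\rho\|_2^2$ is
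\[
\big(1+O(d^{-1/2})\big)\,\frac{(d^2-1)^2}{d\,\nu},
\]
uniformly in $\nu$. An error of this size is attained without adaptivity, by one effect and $d^2-1$ gates. For even $d$, the term $O(d^{-1/2})$ can be replaced by $O(1/d)$.
\end{corollary}

We now require the effect to evaluate truth. We use Horn's theorem \cite{H}. Let two decreasing real lists of length $d$ have equal sums, and let each partial sum of the first be at least the corresponding partial sum of the second. Then some Hermitian matrix has the first list as its spectrum and the second as its diagonal.

\begin{theorem}\label{th:2}
For every $d\ge2$ there is a truth effect $E$ on $\C^d$ with
\[
\eta(E)\ge\max\Big\{\frac23,\ 1-\frac{12}d\Big\}
\]
such that the following hold for every $n\ge1$.
\begin{enumerate}
\item If $d$ is even or $d=3$, the truth effect $I\otimes E$ on $\otimes^n\C^d$ has an orthogonal quorum of $d^{2n}-1$ gates.
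\item If $d\ge5$ is odd, it has a tight quorum of $\frac{d^2}{d^2-1}(d^{2n}-1)$ gates. For $n=1$, this is one more than the minimum.
\end{enumerate}
In both cases, every density operator and its linear entropy are given by \eqref{eq:rec} and \eqref{eq:SL}, with $N=d^n$ and $\tau=\frac12$.
\end{theorem}
\begin{proof}
We begin with $n=1$. For $d=2$, take the effect and gates of Theorem \ref{th:1}. For $d=3$, apply Lemma \ref{lem:qutrit}; here $\eta(E)=\frac23$.

Let $d\ge4$, and let $X$ be a member of the family of Lemma \ref{lem:refl}. We compare the spectrum of $X/\mu_1$ with the list
\[
1-\frac{2(i-1)}{d-1},\qquad 1\le i\le d .
\]
The first $k$ entries of this list add up to $k-\frac{k(k-1)}{d-1}$. For $k\le m$, the inequality required by Horn's theorem is therefore exactly \eqref{eq:maj}. Both lists are symmetric about zero, so their partial sums for $k$ and for $d-k$ agree. This settles the remaining values of $k$.

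Hence there is an operator $X'\sim X/\mu_1$ with $\bra xX'\ket x=2x-1$ for every truth value $x$. Since $\|X'\|=1$, the operator $E=\frac12(I+X')$ is a truth effect. Lemma \ref{lem:refl} provides an orthogonal quorum for $E$ when $d$ is even, and a tight quorum of $d^2$ gates when $d$ is odd.

From $\sum_if_i=m$ we obtain
\[
\eta(E)=\frac{2\sum_i\mu_i^2}{d\,\mu_1^2}=
\begin{cases}\dfrac{d+1}{d+f_1}&d\text{ even},\\[3mm] \dfrac{d-1/d}{d+f_1}&d\text{ odd}.\end{cases}
\]
The bound $f_1\le12$ gives $\eta(E)\ge1-12/d$. The bound $f_1\le K\le(d-1)/2$ gives $\eta(E)\ge\frac23$.

For every $d$ we have found $E$ with $E^\circ\sim-E^\circ$. Lemma \ref{lem:reg} thus extends the result to all $n$. In case (1), the resulting tight family has $d^{2n}-1$ members, so it is an orthogonal basis.
\end{proof}

For $d=3$, the theorem concerns the very effect of \cite{SL}. When $n=1$, it raises the ratio in \eqref{eq:gamma} from at most $\frac3{68}$ to the optimal value $\frac12$. When $n=2$, it gives an orthogonal quorum of $80$ binary qutrit gates. For every $d\ge4$, the efficiency obtained exceeds that of the diagonal truth effect, by a factor tending to $3$.

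\section{Conclusions}
The effect characterization of \cite{SL} extends to every finite dimension with no redundancy, no distortion and asymptotically least noise. For even $d$ and for qutrits, these properties are compatible with the semantics of many-valued quantum computational logic. We have not settled the following questions:
\begin{itemize}
\item For odd $d\ge5$, is there a truth effect with an orthogonal quorum? Theorem \ref{th:1} gives the minimal number of gates without guaranteeing the truth values, while Theorem \ref{th:2} gives the truth values with one more gate.
\item Does the diagonal truth effect have an orthogonal quorum for every $d\ge4$?
\item Is there an orthogonal quorum of efficiency exactly $1$ in dimension six, as conjectured in \cite{IBR}?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{A} Appleby D.M., ``Symmetric informationally complete measurements of arbitrary rank'', \emph{Optics and Spectroscopy}, 103, pp. 416--428, 2007.
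\bibitem{AEHK} Asadian A., Erker P., Huber M., Kl\"ockl C., ``Heisenberg--Weyl observables: Bloch vectors in phase space'', \emph{Physical Review A}, 94, 010301, 2016.
\bibitem{Ba} Balister P., ``Bounds on Rudin--Shapiro polynomials of arbitrary degree'', \emph{arXiv:1909.08777}, 2019.
\bibitem{BH} Bodmann B.G., Haas J.I., ``Maximal orthoplectic fusion frames from mutually unbiased bases and block designs'', \emph{Proceedings of the American Mathematical Society}, 146, pp. 2601--2616, 2018.
\bibitem{GM} Gill R.D., Massar S., ``State estimation for large ensembles'', \emph{Physical Review A}, 61, 042312, 2000.
\bibitem{H} Horn A., ``Doubly stochastic matrices and the diagonal of a rotation matrix'', \emph{American Journal of Mathematics}, 76, pp. 620--630, 1954.
\bibitem{IBR} Ivanova-Rohling V.N., Burkard G., Rohling N., ``Quantum state tomography as a numerical optimization problem'', \emph{arXiv:2012.14494}, 2020.
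\bibitem{IR} Ivanova-Rohling V.N., Rohling N., ``Optimal choice of state tomography quorum formed by projection operators'', \emph{arXiv:1810.09484}, 2018.
\bibitem{M} Miranowicz A., Bartkiewicz K., Pe\v rina J. Jr., Koashi M., Imoto N., Nori F., ``Optimal two-qubit tomography based on local and global measurements: Maximal robustness against errors as described by condition numbers'', \emph{Physical Review A}, 90, 062123, 2014.
\bibitem{P} Paley R.E.A.C., ``On orthogonal matrices'', \emph{Journal of Mathematics and Physics}, 12, pp. 311--320, 1933.
\bibitem{Sc} Scott A.J., ``Tight informationally complete quantum measurements'', \emph{Journal of Physics A}, 39, pp. 13507--13530, 2006.
\bibitem{SL} Sergioli G., Ledda A., ``A note on many valued quantum computational logics'', \emph{arXiv:1602.04299}, 2016.
\bibitem{Wa} Wallis W.D., \emph{One-Factorizations}, Kluwer, Dordrecht, 1997.
\bibitem{W} Wootters W.K., ``A Wigner-function formulation of finite-state quantum mechanics'', \emph{Annals of Physics}, 176, pp. 1--21, 1987.
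\end{thebibliography}
\end{document}
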